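# Continued Fractions with Linear Partial Quotients for Almost All Denominators

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to show that over a finite field $\mathbf F_q$ with $q\ge 3$ almost every polynomial is the denominator of a continued fraction all of whose partial quotients have degree one. For a monic $f\in\mathbf F_q[t]$ of degree $n\geq 1$ let $m(f)$ be the number of polynomials $g$ with
$$g/f=[0;a_1,\ldots,a_n],\qquad \deg a_1=\ldots=\deg a_n=1 .$$
The sharp polynomial form of Zaremba's conjecture (see [Bl], [F]) asserts that
$$m(f)>0\quad\text{for every } f,\ \text{provided that } q\neq 2. \tag{1}$$

Blackburn [Bl] proved (1) for $n(n+1)/2\le q$, and Friesen [F] for $n\le q/2$. For a fixed field these results concern finitely many $f$. For large degree, Niederreiter [N] obtained numerators with partial quotients of degree $O(\log n)$. Over $\mathbf F_2$, where (1) fails, Mesirov and Sweet [M-S] showed that $m(f)>0$ for irreducible $f$. We know of no earlier result that gives (1) for a positive proportion of the polynomials over a fixed field.

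Over the integers, Bourgain and Kontorovich [B-K] proved that almost every integer is the denominator of a fraction with partial quotients at most $50$. After work of Frolenkov and Kan [F-K], Huang [H] lowered this bound to $5$.

We settle the corresponding problem for polynomials, with the smallest possible partial quotients and for every field to which (1) refers. Let $\varphi$ be the Euler function of $\mathbf F_q[t]$. We show that for each $q\ge3$ there is a constant $c=c(q)>0$ such that
$$\frac1{q^n}\sum_{\deg f=n}\left(\frac{m(f)}{(q-1)^n}-\frac{q}{q-1}\cdot\frac{\varphi(f)}{q^n}\right)^2\ll q^{-cn}, \tag{2}$$
where $f$ runs over monic polynomials. It follows that (1) fails for at most $O(n^2q^{(1-c)n})$ monic polynomials of degree $n$. For $q\ge4$ the constant $c(q)$ is explicit and tends to $1/2$ as $q\to\infty$. So over a large field the number of exceptions is at most about the square root of the number of polynomials. We do not prove that there are no exceptions, and (1) itself remains open.

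We use the circle method. The frequencies of large level are handled by a bilinear argument modelled on [B-K] and [F-K]. For those of small level we need exponentially fast equidistribution of $f$ in arithmetic progressions, uniformly in the modulus and with prescribed leading coefficients. This comes from Drinfeld's theorem on the Ramanujan conjecture, applied to the lowest layers of a quotient of the Bruhat–Tits tree as in Morgenstern's construction of concentrators [M2]. The field $\mathbf F_3$ lies exactly on the boundary of that argument and needs an additional step.

## §1 The basic exponential sum

Throughout, $q\ge 3$ and implied constants depend on $q$ only. We put
$$\lambda=q(q-1),\qquad \eta=1-1/q .$$
Let $A=\mathbf F_q[t]$, $O=\mathbf F_q[[1/t]]$ and $\mathbf T=t^{-1}O$. For $x\in\mathbf F_q((1/t))$ we write $|x|=q^{\deg x}$, and $\|x\|$ for the absolute value of the fractional part of $x$. We fix a non-trivial additive character of $\mathbf F_q$ and let $e(x)$ be its value on the coefficient of $t^{-1}$ in $x$.

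A *word* is a sequence $(a_1,\ldots,a_n)$ of polynomials of degree one. There are $\lambda^n$ words of length $n$. The continuant $K_n=K(a_1,\ldots,a_n)$ is defined by $K_{-1}=0$, $K_0=1$ and $K_i=a_iK_{i-1}+K_{i-2}$. It has degree $n$, and
$$[0;a_1,\ldots,a_n]=K(a_2,\ldots,a_n)/K(a_1,\ldots,a_n)$$
in lowest terms.

**(1.1) Lemma.** *If two words of the same length first differ in position $j$, then the difference of their continued fractions has absolute value at least $q^{-2j}$.*

*Proof.* Let $\alpha,\alpha'$ be the complete quotients in position $j$. Up to sign the difference is
$$\frac{\alpha-\alpha'}{(K_{j-1}\alpha+K_{j-2})(K_{j-1}\alpha'+K_{j-2})}.$$
Here $|\alpha-\alpha'|\ge1$, and both factors of the denominator have absolute value $q^j$. $\square$

Choose a word of length $n$ uniformly at random and let $f$ be the monic scalar multiple of its continuant. A given monic polynomial $f_0$ of degree $n$ occurs with probability $m(f_0)/\lambda^n$. Let $\varepsilon\in\mathbf F_q^*$ be uniform and independent of the word, and put
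$$S(\theta)=\mathbf E\,e(\theta\varepsilon f)=\mathbf E\,e(\theta\varepsilon K_n).$$
This depends only on $\theta$ modulo $A+t^{-n-2}O$. We therefore let $\theta$ run through the $\mathbf F_q$-span $\Theta$ of $t^{-1},\ldots,t^{-n-1}$.

The *level* of $\theta$ is the least $r\ge0$ for which there is a monic $Q$ with $\deg Q\le r$ and $\|Q\theta\|\le q^{r-n-1}$.

**(1.2) Lemma.** *The level $r$ of $\theta$ satisfies $2r\le n+1$. We can write*
$$\theta=a/Q+\beta,\qquad \gcd(a,Q)=1,\qquad \deg Q=d,\qquad r=d+k,\qquad |\beta|\le q^{k-n-1},$$
*with $k\ge 0$, and with equality in the last relation if $k>0$.*

*Proof.* The first assertion is Dirichlet's theorem. Take $Q$ as in the definition and let $a$ be the polynomial part of $Q\theta$. If $a$ and $Q$ had a common factor, or if $k>0$ and $|\beta|<q^{k-n-1}$, then the level would be less than $r$. $\square$

## §2 The frequencies of large level

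Define $\gamma$ by
$$q^{\gamma}=q\,\eta^{5/2}. \tag{3}$$
We have $0<\gamma<1$ for all $q\geq 3$, since $3(2/3)^{5/2}>1$. In this section we bound
$$M(r)=\sum_{\theta\text{ of level }r}|S(\theta)|^2 .$$

Let $4\le r\le (n+1)/2$. We cut a word into its first $\ell$ and its last $s$ letters, where
$$\ell=\min\big(2r,\lceil (n+r)/2\rceil\big),\qquad s=n-\ell\ \ge\ r/2-1 .$$
To a word $(b_1,\ldots,b_s)$ we attach the coprime pair $x=(x_1,x_2)=(K(b_1,\ldots,b_s),K(b_2,\ldots,b_s))$. For two such pairs $x,x'$ we put $\Delta=x_1x_2'-x_2x_1'$, so that $|\Delta|\le q^{2s-1}$.

**(2.1) Lemma.** *Let $\theta=a/Q+\beta$ have level $r$, and let $x,x'$ be given. There is at most one $\theta'\in\Theta$ of level $r$ with*
$$\|\theta x_i-\theta'x_i'\|\le q^{-\ell-2}\qquad (i=1,2). \tag{4}$$
*If there is one, then*
$$Q\mid\Delta\qquad\text{and}\qquad|\Delta|\le q^{2s-k-1}. \tag{5}$$

*Proof.* In each of two cases we prove uniqueness, the divisibility $Q\mid \Delta$, and the bound
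$$|\beta\Delta|\le q^{s-\ell-2}. \tag{6}$$
By (1.2), the inequality in (5) follows from (6) if $k>0$. It is trivial if $k=0$.

Suppose first that $\ell=2r$. Write $\theta'=a'/Q'+\beta'$ as in (1.2), with $\deg Q'=d'$. The numbers $|\beta x_i|$, $|\beta'x_i'|$ and $q^{-\ell-2}$ are all less than $q^{-d-d'}$. Hence (4) splits into
$$(a/Q)\,x\equiv (a'/Q')\,x'\pmod{A^2},\qquad |\beta x_i-\beta'x_i'|\le q^{-\ell-2}.$$
Taking determinants with $x'$ gives $Q\mid\Delta$ and (6). The congruence determines $a'/Q'$ modulo $A$, because $x'$ is a coprime pair. The inequality determines $\beta'$ modulo $t^{-n-2}O$, because $|x_1'|=q^s$. So $\theta'$ is unique.

Otherwise $\ell-s\ge r$. Taking the determinant with $x'$ in (4) gives $\|\theta\Delta\|\le q^{s-\ell-2}<q^{-d}$. Since $2s\le n-r$, we also have
$$|\beta\Delta|\le q^{k-n-2+2s}\le q^{-d-2}.$$
Thus $\|a\Delta/Q\|<q^{-d}$. This gives $Q\mid\Delta$, and then (6). If $\delta$ is the difference of two solutions $\theta'$, then $\delta x'=y+y'$ with $y\in A^2$ and $|y'_i|\le q^{-\ell-2}$. The polynomial $\det(y,x')=-\det(y',x')$ has absolute value less than $1$, so it vanishes. Therefore $y\in Ax'$ and $\|\delta\|\le q^{-n-2}$, which means $\delta=0$. $\square$

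**(2.2) Lemma.** *For fixed $x$ and $Q$, the probability that $x'$ satisfies (5) is at most $\lambda^{1-r/2}$.*

*Proof.* Choose integers $0\le i\le k/2$ and $0\le j\le d/2$ with $r/2-1\le i+j\le s$. By (5) we have $|x_2/x_1-x_2'/x_1'|\le q^{-k-1}$. By (1.1) the first $i$ letters of the word of $x'$ are therefore prescribed.

Now fix its first $s-j$ letters. Then $x'=gy$, where $g\in GL_2(A)$ is fixed and $y$ is the pair attached to the last $j$ letters. The condition $Q\mid\Delta$ says that $y$ is a multiple of $g^{-1}x$ modulo $Q$. The determinant of two such $y$ is divisible by $Q$ and has degree less than $2j\le d$, so it vanishes. Hence there is at most one choice for the last $j$ letters, and the probability is at most $\lambda^{-i-j}$. $\square$

**(2.3) Proposition.** *We have $M(r)\ll q^{-\gamma r}$.*

*Proof.* The number of $\theta$ of level less than $4$ is bounded, so let $r\ge4$. We have $\varepsilon K_n=u_1x_1+u_2x_2$, where
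$$u=\varepsilon\cdot\big(K(a_1,\ldots,a_\ell),K(a_1,\ldots,a_{\ell-1})\big)$$
and $x$ is attached to the last $s$ letters. The vectors $u$ and $x$ are independent. The ratio $u_2/u_1$ determines the first $\ell$ letters, so $u$ takes each value with probability at most $\lambda^{-\ell}$. Apply Cauchy's inequality to
$$M(r)=\mathbf E_u\sum_\theta\overline{S(\theta)}\;\mathbf E_x\,e(\theta\,u\cdot x),$$
and extend the sum over $u$ to all $q^{2\ell+2}$ pairs of polynomials of degree at most $\ell$. By orthogonality,
$$M(r)^2\le\lambda^{-\ell}q^{2\ell+2}\sum_{\theta,\theta'}|S(\theta)S(\theta')|\,P(\theta,\theta'),$$
where $P(\theta,\theta')$ is the probability of (4) for independent $x,x'$. The matrix $P$ is symmetric. By (2.1) and (2.2) its row sums are at most $\lambda^{1-r/2}$. So the double sum is at most $\lambda^{1-r/2}M(r)$. As $\lambda=q^2\eta$ and $\ell\le 2r$, we get
$$M(r)\ll\eta^{-2r}\lambda^{-r/2}=q^{-\gamma r}.\qquad\square$$

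## §3 The spectral gap

Let $G=GL_2(A)$ and $G_0=GL_2(\mathbf F_q)$. For $j\ge1$ let $G_j$ be the group of upper triangular matrices in $G$ whose upper right entry has degree at most $j$. In a unitary representation of $G$ we write $E_j$ for the average over $G_j$. This is the orthogonal projection on the $G_j$-fixed vectors.

The group $G$ acts on the $(q+1)$-regular Bruhat–Tits tree and preserves its bipartition. A fundamental domain is a ray $v_0,v_1,\ldots$ with stabilizers $G_0,G_1,\ldots$. The group $G_0$ is transitive on the neighbors of $v_0$. For $j\geq1$ the group $G_j$ fixes $v_{j+1}$ and is transitive on the other $q$ neighbors of $v_j$. For these facts see [S, II.1.6].

Let $\Gamma(Q)\subset G$ be the principal congruence subgroup of a non-constant level $Q$. We use the following consequence of Drinfeld's theorem [D] and the spectral decomposition for $GL_2$; see [M1].

**(3.1) Theorem.** *Consider the square summable functions on the vertices of the quotient of the tree by $\Gamma(Q)$, each vertex being weighted by the inverse of the order of its stabilizer. On the orthogonal complement of the functions that are constant on each of the two classes of vertices, the adjacency operator has norm at most $2\sqrt q$.*

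**(3.2) Lemma.** *Let $\pi$ be a finite-dimensional unitary representation of $G/\Gamma(Q)$ without non-zero invariant vectors. Every $G_1$-fixed vector $v$ satisfies*
$$(q+1)\|E_0v\|^2+\|E_2v\|^2\le4\|v\|^2. \tag{7}$$

*Proof.* Consider the $G$-equivariant map from the vertices to $\pi$ that sends $v_1$ to $v$ and all other $v_j$ to $0$. Its weighted sum over either class of vertices modulo $\Gamma(Q)$ is an invariant vector, hence zero. So (3.1) applies to each of its coordinates. The adjacency operator turns it into the equivariant map with values $(q+1)E_0v$ at $v_0$, $qE_2v$ at $v_2$, and $0$ at the other $v_j$. The total weights of the orbits of $v_0,v_1,v_2$ are proportional to $1/|G_0|,1/|G_1|,1/|G_2|$, that is, to $1/(q+1),1/q,1/q^2$. This gives (7). $\square$

For monic $Q$ let $X$ be the set of pairs $(x,y)\in(A/Q)^2$ that generate the unit ideal. Its cardinality is
$$J(Q)=|Q|^2\prod_{P\mid Q}(1-|P|^{-2})\ \ge\ |Q|^2/2 .$$
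The group $G$ acts transitively on $X$ by right multiplication. We give $X$ the uniform probability measure and let $L^2_0(X)$ be the space of functions of mean zero.

**(3.3) Proposition.** *There is a number $\rho_0<1$, independent of $Q$, such that $\|E_0E_1\|^2\le\rho_0$ on $L_0^2(X)$. For $q\ge4$ one can take $\rho_0=4/(q+1)$.*

*Proof.* For $q\ge4$ this follows from (7). Let $q=3$.

We first show that $G_0$ and $G_1$ generate a group that is transitive on $X$. Let $Y$ be the orbit of $(0,1)$ under this group, and put $v=1_Y-|Y|/|X|$. Then $E_0v=v$, and (7) gives $E_2v=0$. But $G_2$ maps $(0,1)$ to its scalar multiples, which lie in $Y$. So $v(0,1)=(E_2v)(0,1)=0$, and $Y=X$.

It follows that $\rho=\|E_0E_1\|^2$ is less than $1$ on every irreducible constituent $\pi$ of $L_0^2(X)$. We must make this uniform. Put $D=\dim\pi$.

Suppose $D\ge4$ and $\rho>0$. Choose a $G_1$-fixed unit vector $v$ with $\|E_0v\|^2=\rho$, and let $w=v\otimes\bar v$ in $\pi\otimes\bar\pi$. The number $\|E_jw\|^2$ is the mean of $|\langle gv,v\rangle|^2$ over $G_j$. Hence $\|E_0w\|^2\ge\rho^2$. Also $\|E_2w\|^2\ge1/3$, since $G_1$ has index $3$ in $G_2$. The $G$-invariant component of $w$ has squared norm $1/D$. Applying (7) to the remaining component we find
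$$4(\rho^2-1/D)+(1/3-1/D)\le4(1-1/D),$$
so that $\rho^2\le 47/48$.

It now suffices to show that only finitely many $\pi$ have $D\le3$, as $Q$ varies. The group $SL_2(A/Q)$ is a product of factors indexed by the primes $P\mid Q$. Suppose that the factor at $P$ acts non-trivially, and let $\nu\ge1$ be minimal such that it acts through $SL_2(A/P^\nu)$. In odd characteristic the kernel of reduction modulo $P^{\nu-1}$ is generated by the conjugates of the upper unipotent matrices it contains. So the upper unipotent group $A/P^\nu$ acts with some character that is non-trivial on $P^{\nu-1}$. Conjugation by diagonal matrices produces $\varphi(P^\nu)/2$ distinct characters from this one, whence $\varphi(P^\nu)\le6$. Thus $\pi$ is trivial on a fixed principal congruence subgroup. $\square$

Put $\tau_0=q(q+1)\rho_0-2q+1$. Then $\tau_0<\lambda+1$, and after increasing $\rho_0$ for $q=3$ we may assume that $\tau_0\ge2q-1$. We define $\kappa$ by requiring $\lambda\kappa$ to be the larger root of $Z^2-\tau_0Z+\lambda$. Then
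$$\frac1{q-1}\le\kappa<1,\qquad\text{and}\qquad \kappa=\frac{2q+1+\sqrt{8q+1}}{2q(q-1)}\quad\text{for }q\ge4. \tag{8}$$

## §4 The frequencies of small level

Let $\chi$ be a character of $\mathbf F_q((1/t))^*$ that is trivial on $t$, on $\mathbf F_q^*$ and on some subgroup $1+t^{-h-1}O$. We take $h\ge0$ minimal, so that $h=0$ means $\chi=1$. A function $\xi$ on $A/Q$ will be viewed as a function of the first coordinate on $X$, and $\|\xi\|$ is its norm in $L^2(X)$.

**(4.1) Proposition.** *If $h=0$, suppose that $\xi$ has mean zero on $X$. Then for every $h\geq 0$*
$$|\mathbf E\,\chi(f)\xi(f)|\ll\kappa^n\,q^{h/2}\,|Q|\,\|\xi\| .$$

*Proof.* We express the left hand side through a power of an operator. We shall use that a function on $X$ is bounded pointwise by $|Q|$ times its norm.

*The case $h\ge3$.* For a letter $a$ with leading coefficient $l$, let $\pi_a$ be the unitary operator on $L^2(X)$ given by
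$$(\pi_a\xi)(x,y)=\xi\big(l^{-1}(ax+y),\,l^{-1}x\big).$$
On functions $\Phi:\mathbf T/t^{-h}O\to L^2(X)$, with the mean square norm, define
$$(\mathcal L\Phi)(z)=\frac1\lambda\sum_a\chi(a+z)\;\pi_a\Phi\Big(\frac1{a+z}\Big).$$
This is well defined modulo $t^{-h}O$. The ratios $z_i=K_{i-1}/K_i$ satisfy $z_0=0$ and $1/z_i=a_i+z_{i-1}$. So if $\Phi$ is the constant function $\xi$, then $\mathbf E\,\chi(f)\xi(f)$ is the value of $(\mathcal L^n\Phi)(0)$ at $(1,0)$.

We claim that the $\lambda$ terms of $\mathcal L\Phi$ are orthogonal, for any $\Phi$. Replace $z$ by $z+\delta$ with $\delta\in t^{2-h}O\subset\mathbf T$. This leaves $\Phi(1/(a+z))$ unchanged and multiplies $\chi(a+z)$ by $\chi(1+\delta/(a+z))$. Since $h\ge3$, the function $y\mapsto\chi(1+y)$ is an additive character of $t^{1-h}O$. It is non-trivial on $t^{-h}O$. For $a\ne a'$ we have $|1/(a+z)-1/(a'+z)|\ge q^{-2}$, so $a$ and $a'$ give different characters of $\delta$. The claim follows.

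The maps $z\mapsto1/(a+z)$ have disjoint images in $\mathbf T$ and multiply the measure by $q^{-2}$. Hence $\|\mathcal L\|\le q/\lambda=1/(q-1)\le\kappa$. Evaluation at $z=0$ costs a factor $q^{(h-1)/2}$, and this case is proved.

For $h\le2$ we use the monic multiples $f_i$ of the $K_i$. Write $a_i=l_i(t+b_i)$ and $c_i=1/(l_il_{i-1})$, with $l_0=1$. The elements $b_i\in\mathbf F_q$ and $c_i\in\mathbf F_q^*$ are independent and uniform, and
$$f_i=(t+b_i)f_{i-1}+c_if_{i-2}.$$
For $i\ge2$ we have $\chi(f_i/f_{i-1})=\psi_1(b_i)\psi_2(c_i)$, where $\psi_1(b)=\chi(1+b/t)$ and $\psi_2(c)=\chi(1+c/t^2)$. Put
$$(T\xi)(x,y)=\mathbf E_{b,c}\;\psi_1(b)\psi_2(c)\,\xi\big((t+b)x+cy,\;x\big).$$
Then $\mathbf E\,\chi(f)\xi(f)=\mathbf E_b\,\psi_1(b)(T^{n-1}\xi)(t+b,1)$, and it suffices to prove $\|T^n\xi\|\ll\kappa^n\|\xi\|$. We have $T=CBW$, where $(W\xi)(x,y)=\xi(tx+y,x)$ is unitary and
$$(B\xi)(x,y)=\mathbf E_b\,\psi_1(b)\xi(x,y+bx),\qquad (C\xi)(x,y)=\mathbf E_c\,\psi_2(c)\xi(x,cy).$$

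*The case $h=2$.* Here $\psi_2$ is a non-trivial additive character. Decomposing under $\mathbf F_q^*$ and using Gauss sums, we get $\|C\|\le\sqrt q/(q-1)$. The identity $\psi_1(b)\psi_1(b')=\psi_1(b+b')\psi_2(bb')$ shows that all Fourier coefficients of $\psi_1$ have absolute value $q^{-1/2}$. So $\|B\|\le q^{-1/2}$ and $\|T\|\le1/(q-1)$.

*The case $h=1$.* Here $\psi_2=1$ and $\psi_1$ is a non-trivial additive character, so $B$ and $C$ are orthogonal projections. The scalings $y\mapsto cy$ carry the image of $B$ to $q-1$ mutually orthogonal eigenspaces. Hence $\|CB\|\le(q-1)^{-1/2}$. We have $BW=WB'$, where $B'$ is the projection given by
$$(B'\xi)(x,y)=\mathbf E_b\,\psi_1(b)\xi(x+by,y).$$
For the same reason $\|B'C\|=\|CB'\|\le(q-1)^{-1/2}$. Therefore $TC=(CB)W(B'C)$ has norm at most $1/(q-1)$. Since $C\xi=\xi$ and $CT=T$, we have $T^n\xi=(TC)^n\xi$.

*The case $h=0$.* The function $\xi$ and the image of $T$ are invariant under all maps $(x,y)\mapsto(x,cy+bx)$. The space of such functions is the orthogonal sum of the subspaces $H_\omega$ on which the scalars $\mathbf F_q^*$ act by a character $\omega$. Each $H_\omega$ is stable under $T$. On $H_\omega$ we have $T=T_1T_0$, with
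$$(T_0\xi)(x,y)=\mathbf E_b\,\xi(y+bx,x),\qquad (T_1\xi)(x,y)=\mathbf E_{l\in\mathbf F_q^*}\,\omega(l)^{-1}\xi(x,y+ltx).$$

Let $\omega\ne1$. Gauss sums give $\|T_1\|\le\sqrt q/(q-1)$. For $b\neq b'$ use the coordinates $u=y+bx$ and $u'=y+b'x$. The two corresponding terms of $T_0\xi$ become $\xi(u,u')$ and $\xi(u',u)$. Scaling $u$ by $c$ multiplies the first by $\omega(c)$ and fixes the second, so they are orthogonal. Thus $\|T_0\xi\|=q^{-1/2}\|\xi\|$, and $T$ has norm at most $1/(q-1)$ on $H_\omega$.

Finally, $H_1$ is the space of functions fixed by $G_0\cap G_1$. On this space
$$\lambda T=(qE_1-1)\big((q+1)E_0-1\big).$$
The mean zero part of $H_1$ is an orthogonal sum of lines and planes that are stable under the projections $E_0$ and $E_1$, where on each plane both projections have rank one. By (3.3) no line is fixed by both. So on a line $\lambda T$ acts as $1$, $-q$ or $1-q$.

On a plane, $\lambda T$ has determinant $\lambda$ and trace $q(q+1)\rho-2q+1$ with $0\le\rho\le\rho_0$. This trace has absolute value at most $\tau_0$. Hence the eigenvalues of $T$ can be ordered so that $|\alpha_1|\le\kappa$ and $|\alpha_2|\le\lambda^{-1/2}<\kappa$. The numbers $s_j=\sum_{i=0}^j\alpha_1^i\alpha_2^{j-i}$ are then $O(\kappa^j)$. By Cayley–Hamilton, $T^n=s_{n-1}T-\lambda^{-1}s_{n-2}$ on the plane. As $\|T\|\le1$, this has norm $O(\kappa^n)$. $\square$

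We now return to the sum $S$. Let $I(\beta)$ be the mean of $e(\beta F)$ over all polynomials $F$ of degree exactly $n$. It vanishes unless $\|\beta\|\le q^{-n-1}$. We write $\mu$ for the Möbius function of $A$.

**(4.2) Corollary.** *Let $Q$ be monic of degree $d$ and let $0\le k\le n$. Let $a$ run through the units modulo $Q$, and $\beta$ through the span of $t^{-n-1},\ldots,t^{k-n-1}$. Then*
$$\sum_{a,\beta}\Big|S(a/Q+\beta)-\frac{\mu(Q)}{J(Q)}I(\beta)\Big|^2\ll\kappa^{2n}q^{2(d+k)} .$$

*Proof.* Let $U=(1+t^{-1}O)/(1+t^{-k-1}O)$, a group of order $q^k$. We view a function $\Phi$ on $(A/Q)\times U$ as a function on $X\times U$, and take its mean $\int\Phi$ and its norm there. Expand $\Phi$ in the $q^k$ characters of $U$, all of which have $h\le k$. From (4.1) and Cauchy's inequality we get
$$\Big|\mathbf E\,\Phi(f,f/t^n)-\int\Phi\Big|\ll\kappa^nq^{d+k}\|\Phi\|. \tag{9}$$

Put $\Phi_{a,\beta}(x,u)=\mathbf E_\varepsilon\,e(\varepsilon ax/Q)\,e(\varepsilon\beta t^nu)$. Then $\mathbf E\,\Phi_{a,\beta}(f,f/t^n)=S(a/Q+\beta)$. Möbius inversion gives $\sum_{(x,y)\in X}e(\varepsilon ax/Q)=\mu(Q)$, so $\int\Phi_{a,\beta}=\mu(Q)I(\beta)/J(Q)$.

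The joint distribution of $\varepsilon x$ and the $k+1$ leading coefficients of $\varepsilon t^nu$ has density at most $4$ with respect to the uniform distribution on $(A/Q)\times\mathbf F_q^{k+1}$. By orthogonality of characters, for any complex numbers $w_{a,\beta}$,
$$\Big\|\sum w_{a,\beta}\Phi_{a,\beta}\Big\|^2\le4\sum|w_{a,\beta}|^2 .$$
Now apply (9) to this sum, taking for $w_{a,\beta}$ the complex conjugate of $S(a/Q+\beta)-\mu(Q)I(\beta)/J(Q)$. $\square$

## §5 The variance and the number of exceptions

With $\gamma$ and $\kappa$ as in (3) and (8), we put
$$\sigma=-\log_q\kappa,\qquad c(q)=\frac{2\sigma\gamma}{3+\gamma}\ >0 .$$

**(5.1) Theorem.** *For every $q\ge3$ the estimate (2) holds with $c=c(q)$.*

*Proof.* Let $r=\lfloor2\sigma n/(3+\gamma)\rfloor$. By (8) we have $q^{4\sigma}\le(q\eta)^4\le q^{3+\gamma}$, so $2r\le n$. Consider the truncated singular series
$$\mathfrak S_r(F)=\sum_{\deg Q\le r}\frac{\mu(Q)}{J(Q)}R_Q(F),\qquad R_Q(F)=\sum_{a\in(A/Q)^*}e(-aF/Q),$$
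where $Q$ is monic. Let $S_r(\theta)$ be the mean of $\mathfrak S_r(F)e(\theta F)$ over all $F$ of degree $n$. Then
$$S_r(\theta)=\sum_{\deg Q\le r}\ \sum_{a\in(A/Q)^*}\frac{\mu(Q)}{J(Q)}\,I(\theta-a/Q).$$
This vanishes if the level of $\theta$ exceeds $r$.

Suppose that $\theta=a/Q+\beta$ has level at most $r$. A fraction $a'/Q'$ that contributes to $S_r(\theta)$ satisfies
$$\|a/Q-a'/Q'\|\le q^{r-d-n-1}<q^{-d-r},$$
so it equals $a/Q$ modulo $A$. Hence $S_r(\theta)=\mu(Q)I(\beta)/J(Q)$.

We apply (4.2) with $k=r-d$ to each of the $O(q^r)$ moduli $Q$, and (2.3) to the levels above $r$. This gives
$$\sum_{\theta\in\Theta}|S(\theta)-S_r(\theta)|^2\ll q^{3r}\kappa^{2n}+q^{-\gamma r}\ll q^{-cn}.$$
By Parseval's identity on the polynomials of degree at most $n$, the left hand side equals
$$\frac q{q-1}\cdot\frac1{q^n}\sum_{\deg f=n}\Big|\frac{m(f)}{(q-1)^n}-\mathfrak S_r(f)\Big|^2 ,$$
the sum being over monic $f$.

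It remains to complete the series. The Ramanujan sum $R_Q(f)$ is multiplicative in $Q$. For a prime $P$ it equals $|P|-1$ if $P\mid f$, and $-1$ otherwise. The full series therefore converges absolutely to
$$\mathfrak S(f)=\prod_P\Big(1-\frac{R_P(f)}{|P|^2-1}\Big)=\frac q{q-1}\cdot\frac{\varphi(f)}{q^n}.$$
For squarefree $Q$ we have $|R_Q(f)|\le|\gcd(Q,f)|$. So the mean square of $R_Q(f)$ over monic $f$ of degree $n$ is at most $\sum_{D\mid Q}|D|$. The sum of this bound over all monic $Q$ of degree $j$ is at most $2q^{2j}$. By the inequalities of Minkowski and Cauchy, the root mean square of $\mathfrak S-\mathfrak S_r$ is
$$\ll\sum_{j>r}q^{-2j}q^{3j/2}\ll q^{-r/2}.$$
Since $q^{-r}\le q^{-\gamma r}\ll q^{-cn}$, the theorem follows. $\square$

A polynomial with $m(f)=0$ contributes $\mathfrak S(f)^2$ to the sum in (2). The elementary bound $\varphi(f)/q^n\gg1/n$ shows that this contribution is $\gg n^{-2}$. There are $\gg q^n/n$ monic irreducible polynomials of degree $n$, and both $\sigma$ and $\gamma$ tend to $1$ as $q\to\infty$. We arrive at the following result.

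**(5.2) Theorem.** *Let $q\ge3$. With at most $O(n^2q^{(1-c(q))n})$ exceptions, every monic polynomial of degree $n$ over $\mathbf F_q$ is the denominator of a reduced fraction all of whose partial quotients have degree one. In particular this holds for almost all polynomials and for almost all irreducible polynomials. We have $c(3)>0$, $c(4)>0.09$, $c(5)>0.18$, $c(9)>0.33$, $c(101)>0.48$, and*
$$\lim_{q\to\infty}c(q)=\frac12 .$$
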